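\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]

\newcommand{\X}{\boldsymbol X}
\newcommand{\x}{\boldsymbol x}
\newcommand{\tht}{\boldsymbol\theta}
\newcommand{\rr}{\boldsymbol\rho}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\lo}{\underline\rho}
\newcommand{\hi}{\overline\rho}
\newcommand{\kb}{\overline k}
\newcommand{\ind}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
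\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Double Orthogonalization and Nearly Parametric Rates\\ for Conditional Tail Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on a tail index is limited by the bias of the Pareto approximation, and the usual corrections remove only its leading term. We remove the bias to all orders, without knowing or consistently estimating its exponents. Suppose that the conditional tail is a Pareto tail multiplied by an unknown convergent series in an unknown power of the outcome, as for the Burr, Fr\'echet, Student-$t$ and generalized Pareto distributions. We prove that the minimax rate for estimating a parametric conditional tail index, and for detecting local departures from it, is exactly $n^{-1/2}(\log n)^{2/\lo}$, where $\lo$ is the smallest second-order exponent allowed. Knowing the exponent improves the logarithmic factor to its square root. For expansions with any finite number of unknown exponents and a remainder of order $\kappa$, the exact rate is $n^{-\kappa/(2\kappa+1)}$. The coefficients of the expansion need no smoothness in the covariates. The rates are attained by a moment function that is built from two candidate sets of exponents and is unbiased if either is correct. A multiplier bootstrap gives uniformly valid tests and confidence sets. We also show that data-driven thresholds cannot improve the rate exponent of a valid test.
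\end{abstract}

\noindent\textit{Keywords:} Bias reduction; Minimax rate; Multiplier bootstrap; M\"untz system; Tail index regression.

\section{Introduction}

The tail index determines which moments of a heavy-tailed outcome exist and how its quantiles grow beyond the range of the data \citep{dehaan}. Tail index regression lets this index vary with covariates through a parametric model \citep{wangtsai}. Estimators and tests for such models treat the largest observations as if they were Pareto distributed. The error in that approximation decides how many observations can be used, and therefore how precise the inference can be.

Without covariates, suppose that the relative error at exceedance probability $\varepsilon$ is of order $\varepsilon^{\rho}$. If nothing more is known, the best rate of estimation is $n^{-\rho/(2\rho+1)}$ \citep{hallwelsh}. Reduced-bias methods estimate and remove the first term of the error \citep{feuerverger,gomesmartins,caeiro}, after which the second term becomes the obstacle. For a Fr\'echet sample, this moves the attainable rate from $n^{-1/3}$ to $n^{-2/5}$. Recent work remains within this framework. \citet{henriques} modify the coefficient of the second term and note that each further correction requires further tail parameters. \citet{zhou} constructs intervals without estimating $\rho$ when the first term is comparable to the standard error. More flexible approximations of the bias use Bernstein polynomials \citep{beirlant} or neural networks under higher-order conditions \citep{allouche}. To our knowledge, they have not been shown to give nearly parametric rates.

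With covariates, every coefficient and exponent of the error is an unknown function. \citet{pls} construct specification tests from a projected empirical process. They observe that the projection also removes the first term of the error when that term lies in the span of the model derivatives. For a constant index, their conditions allow $o(n^{2\rho/(2\rho+1)})$ exceedances in general, and at most $o(n^{4\rho/(4\rho+1)})$ under this alignment. The homogeneity test of \citet{yang} also requires the first term to be negligible. Both papers discuss a further difficulty: above a common threshold, the covariates concentrate where the tail is heaviest.

These results raise the question of how much of the bias can be removed. For most distributions used in practice, including all six simulation models of \citet{pls}, the error is a convergent power series. Its coefficients and its exponent are unknown, however, and the exponent is not even identified at a Pareto distribution. A uniformly valid procedure cannot rely on estimating it.

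Our approach uses a moment function that is orthogonal to the bias terms generated by \emph{two} candidate exponents. Its mean reflects only the error in the tail index whenever one of the two is correct. We minimize the resulting test process over the first candidate and maximize it over the second. Under the null hypothesis, the minimization can choose the true exponent, so the statistic is small. Under an alternative, the maximization can choose the true exponent, so the statistic is large.

The paper has three main contributions. First, we determine the minimax rate for tails given by convergent power series. It is $n^{-1/2}(\log n)^{2/\lo}$ when the second-order exponent is unknown and at least $\lo$. The polynomial loss usually associated with tail index inference is therefore avoidable for these tails. The result appears to be new even without covariates. For finite expansions of any length, we show that the minimax rate is governed by the remainder alone.

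Second, we attain these rates with uniformly valid specification tests and confidence sets. No alignment condition is needed, and the coefficients of the expansion may be arbitrary bounded measurable functions. The thresholds vary with the covariates, an extension proposed by \citet{pls}, and the tests are consistent against every fixed alternative in the class.

Third, we identify the limits of threshold selection. For convergent series, a deterministic effective sample size suffices. When only the order of the remainder is known, no data-driven rule improves the rate exponent of a test, even if validity is required only at each fixed null distribution.

Several ingredients have precedents. Kernel estimators of the tail index go back to \citet{cdm}, and our weights are a smoothed form of the M\"untz--Legendre functions \citep{bez}. The use of two candidates is related to the pairwise kernels of \citet{gl} and to the minimax selection of nuisance estimators for doubly robust functionals \citep{cui}. Nearly parametric rates under analyticity are familiar in density estimation \citep{golubev}. Residuals are accumulated over covariate regions as in \citet{stute} and \citet{pls}.

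Section~\ref{sec:model} describes the models, and Section~\ref{sec:method} constructs the tests. Section~\ref{sec:theory} gives the upper and lower bounds. Section~\ref{sec:threshold} concerns threshold selection, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Conditional tail index models}\label{sec:model}

\subsection{Model and null hypothesis}

We observe an i.i.d.\ sample $(Y_i,\X_i)$, $i\le n$, from a distribution $P$. The outcome is positive, and the covariate has a fixed unknown distribution $\nu$ with compact support $\cX\subset\R^p$. Given $\X=\x$, the survival function $\overline F(y\mid\x)$ is regularly varying with index $-1/\gamma_0(\x)$. For a specified family $\gamma(\cdot;\tht)$, we test
\[
H_0:\quad \gamma_0(\cdot)=\gamma(\cdot;\tht_0)\quad\text{for some }\tht_0\in\Theta .
\]
Write $\ell_{\tht}=\log\gamma(\cdot;\tht)$ and $\vv(\cdot;\tht)=\partial_{\tht}\ell_{\tht}$. Vectors carry the maximum norm $|\cdot|$. For a fixed $\varsigma\in(0,1]$, let $\|f\|_\varsigma$ be the sum of $\|f\|_\infty$ and the H\"older seminorm of order $\varsigma$ on $\cX$.

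\begin{assumption}\label{ass:model}
There are positive constants $c_0$ and $C_0$ such that the following hold.
(i) $\Prob(|\X-\x|\le r)\ge c_0r^{C_0}$ for $\x\in\cX$ and $0<r\le1$.
(ii) The set $\Theta\subset\R^d$ is compact and convex, with nonempty interior. The functions $\ell_{\tht}(\x)$ and $\vv(\x;\tht)$ are jointly continuous, and their norms $\|\cdot\|_\varsigma$ are bounded over $\Theta$.
(iii) $\|\ell_{\tht}-\ell_{\tht'}\|_\infty\ge c_0|\tht-\tht'|$ on $\Theta$.
\end{assumption}

Part (i) allows discrete and continuous covariates. Parts (ii) and (iii) cover log-linear models with linearly independent H\"older regressors. Nothing is assumed about the covariates above a common threshold. The classical one-sample problem is the case in which $\cX$ is a point and $\gamma(\x;\theta)=e^\theta$.

\subsection{Tail expansions}

Put $S(t\mid\x)=\overline F(e^{\gamma_0(\x)t}\mid\x)$, so that a Pareto tail is a multiple of $e^{-t}$. The exponents of the correction terms belong to a specified class $\cR$ of measurable functions on $\cX$. Let $N(\varepsilon)$ be its covering number in the supremum norm.

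\begin{assumption}\label{ass:entropy}
(i) The class $\cR$ is closed in the supremum norm. Its members take values in $[\lo,\hi]$, where $0<\lo<\hi<\infty$, and it contains all constants in this interval.
(ii) $\int_0^1\{\log N(\varepsilon)\}^{1/2}d\varepsilon<\infty$.
\end{assumption}

Part (ii) holds for bounded finite-dimensional classes, for additive functions with uniformly Lipschitz components, and for H\"older balls of order greater than $p/2$. Section~\ref{sec:rough} treats H\"older balls of any positive order.

Fix $K>\max\{1,\sup_{\tht}\|\ell_{\tht}\|_\varsigma\}$. In both classes below, $\|\log\gamma_0\|_\varsigma\le K$ and $K^{-1}\le c(\x)\le K$. The expansions hold for $t>K$ and $\x\in\cX$, and the distribution is unrestricted below that level. The functions $c$ and $b_j$ are only required to be measurable.

The \emph{series class} $\mathcal S$ consists of the distributions for which, with some $\rho\in\cR$,
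\begin{equation}\label{eq:series}
S(t\mid\x)=c(\x)e^{-t}\Bigl\{1+\sum_{j\ge1}b_j(\x)e^{-j\rho(\x)t}\Bigr\},
\qquad |b_j(\x)|\le e^{Kj\rho(\x)} .
\end{equation}
When $b_1\ne0$, $\rho$ is the absolute value of the usual second-order parameter. For an integer $m\ge1$ and $\kappa>0$, the \emph{finite class} $\mathcal F_{m,\kappa}$ consists of the distributions for which, with some $\rho_1,\ldots,\rho_m\in\cR$,
\begin{equation}\label{eq:finite}
S(t\mid\x)=c(\x)e^{-t}\Bigl\{1+\sum_{j=1}^mb_j(\x)e^{-\rho_j(\x)t}+R(t,\x)\Bigr\},
\qquad |b_j|\le K,\quad |R(t,\x)|\le Ke^{-\kappa t}.
\end{equation}
Coefficients may vanish or change sign, and exponents may coincide. The conditional Hall expansion used by \citet{pls} has the form \eqref{eq:finite} with $m=1$, although they do not restrict the exponent to a class such as $\cR$.

\begin{example}\label{ex:families}
Suppose that $\overline F(y\mid\x)=c(\x)y^{-1/\gamma_0(\x)}G_{\x}(y^{-\beta(\x)})$ above a fixed level, where $G_{\x}(0)=1$ and the $G_{\x}$ are analytic and uniformly bounded on a common disc about zero. Cauchy's inequalities give \eqref{eq:series} for large $K$, with $\rho=\beta\gamma_0$. This covers the Burr, Fr\'echet, log-logistic, Student-$t$, $F$, inverse gamma and heavy-tailed generalized Pareto families, with any measurable scale function bounded away from zero and infinity. It also covers the six simulation models of \citet{pls}, including the one in which their projected tests overreject at fixed thresholds. If $G_{\x}$ is merely smooth, uniformly in $\x$, or depends on several powers of $y$, Taylor's theorem gives an expansion of the form \eqref{eq:finite} for every $\kappa$. A shifted Burr distribution is an example.
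\end{example}

We treat the two classes together. Let $\cP$ denote either one, let $\cP_0$ be its subset satisfying $H_0$, and define
\begin{equation}\label{eq:kbar}
\begin{aligned}
\cP&=\mathcal S: & M&=\lceil\log n\rceil, & \kb&=n(\log n)^{-4/\lo}, & m&=1;\\
\cP&=\mathcal F_{m,\kappa}: & M&=1, & \kb&=n^{2\kappa/(2\kappa+1)}.
\end{aligned}
\end{equation}
Let $\rr_0\in\cR^m$ be any vector of exponent functions for which the expansion of $P$ holds. Throughout, $C$ denotes a positive constant that may change from line to line but does not depend on $n$ or on $P\in\cP$. Inequalities are asserted for all sufficiently large $n$, and statements in probability are uniform over the class concerned.

\subsection{Preliminary localization of the null parameter}

A crude estimator is used to restrict the parameter space. Let $\widehat Q_{\x}(\varepsilon)$ be the empirical $(1-\varepsilon)$ quantile of $\log Y_i$ among the observations with $|\X_i-\x|\le r_n=\exp\{-(\log n)^{1/2}\}$. Define
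\[
\check\gamma(\x)=\widehat Q_{\x}(n^{-1/4}/e)-\widehat Q_{\x}(n^{-1/4}),\qquad
\check\Theta=\Bigl\{\tht\in\Theta:\max_{i\le n}\Bigl|\frac{\check\gamma(\X_i)}{\gamma(\X_i;\tht)}-1\Bigr|\le\frac1{\log n}\Bigr\}.
\]
Its deterministic counterpart is $\Theta_P=\{\tht\in\Theta:\|\ell_{\tht}-\log\gamma_0\|_\infty\le2/\log n\}$.

\begin{lemma}\label{lem:screen}
Under Assumptions~\ref{ass:model} and~\ref{ass:entropy}(i), with probability tending to one, $\check\Theta\subset\Theta_P$ and, if $H_0$ holds, $\tht_0\in\check\Theta$.
\end{lemma}

\section{Doubly orthogonalized specification tests}\label{sec:method}

\subsection{Test process}

For a finite multiset $\Lambda$ of positive numbers and $\operatorname{Re}s>0$, define
\[
\tau(\Lambda)=2\sum_{\lambda\in\Lambda}\log(1+1/\lambda),\qquad
B_\Lambda(s)=\prod_{\lambda\in\Lambda}\frac{\lambda+1-s}{\lambda+s}\Bigl(1+\frac1\lambda\Bigr)^{2s-1},
\]
and $\Psi_\Lambda(s)=(1-s)e^{1-\sqrt s}B_\Lambda(s)$. The weight function is
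\begin{equation}\label{eq:psi}
\psi_\Lambda(t)=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{st}\,\Psi_\Lambda(s)\,\frac{ds}{s},\qquad\sigma>0 .
\end{equation}

\begin{proposition}\label{prop:weights}
(i) The function $\psi_\Lambda$ is real and smooth, does not depend on $\sigma$, and vanishes for $t\le-\tau(\Lambda)$. For an absolute constant $v_0>0$,
\[
\int\psi_\Lambda'(t)e^{-st}\,dt=\Psi_\Lambda(s)\quad(s>0),\qquad
\int\psi_\Lambda(t)^2e^{-t}\,dt=v_0 .
\]
(ii) If $\Lambda=\{jr_i:1\le i\le q,\ 1\le j\le M\}$ with $r_1,\ldots,r_q\in[\lo,\hi]$, then
\[
|\psi_\Lambda(t)|+|\psi'_\Lambda(t)|+\sum_{i\le q}|\partial_{r_i}\psi_\Lambda(t)|\le C\omega(t),\qquad \omega(t)=\min(e^{t/4},e^t),
\]
where $C$ depends only on $q$, $\lo$ and $\hi$, and not on $M$.
\end{proposition}

The zeros $\Psi_\Lambda(1)=0$ and $\Psi_\Lambda(1+\lambda)=0$ make the weight orthogonal to the Pareto tail and to each correction term with exponent $\lambda\in\Lambda$. The sensitivity $\Psi_\Lambda'(1)=-1$ and the variance $v_0$ are the same for every $\Lambda$. The cost of orthogonality appears in the support: each exponent multiplies the number of exceedances needed by $(1+1/\lambda)^2$. For a single known exponent, this is the familiar variance inflation of \citet{gomesmartins}.

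Choose an effective sample size $k$ and put $T=\log(n/k)$. For two candidates $\rr,\rr'\in\cR^m$, let $\Lambda_{\rr,\rr'}(\x)$ be the multiset of the numbers $j\rho_i(\x)$ and $j\rho_i'(\x)$, for $i\le m$ and $j\le M$. With $\iota=(\x,\tht,\rr,\rr')$ and $\x\in\R^p$, the test process is
\begin{equation}\label{eq:process}
U_n(\iota)=n^{-1/2}\sum_{i=1}^nf_\iota(Y_i,\X_i),\qquad
f_\iota(Y,\X)=e^{T/2}\,\ind\{\X\le\x\}\,\psi_{\Lambda_{\rr,\rr'}(\X)}\Bigl(\frac{\log Y}{\gamma(\X;\tht)}-T\Bigr).
\end{equation}
An observation contributes only if $\log Y>\gamma(\X;\tht)\{T-\tau(\Lambda_{\rr,\rr'}(\X))\}$, so the threshold depends on the covariates.

\subsection{Test statistic and multiplier bootstrap}

Define
\begin{equation}\label{eq:D}
D_n(\tht)=\inf_{\rr\in\cR^m}\ \sup_{\rr'\in\cR^m}\ \sup_{\x\in\R^p}|U_n(\x,\tht,\rr,\rr')|,
\end{equation}
and let $\widehat\tht$ minimize $D_n$ over $\check\Theta$. If $\check\Theta$ is empty, $\widehat\tht$ is arbitrary. With independent standard normal multipliers $\xi_i$, put
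\[
U_n^*(\iota)=n^{-1/2}\sum_{i=1}^n\xi_if_\iota(Y_i,\X_i),\qquad
D_n^*=\sup_{\x,\rr,\rr'}|U_n^*(\x,\widehat\tht,\rr,\rr')| .
\]
Write $\Prob^*$ for probability given the data. For $\alpha\in(0,1)$, the confidence set is
\[
\mathcal C_n=\bigl\{\tht\in\check\Theta:\ \Prob^*\{D_n^*\ge D_n(\tht)\}>\alpha\bigr\},
\]
and the test rejects $H_0$ when $\mathcal C_n$ is empty.

\subsection{Effects of orthogonalization on the test process}

\begin{assumption}\label{ass:k}
$(\log n)^3\le k\le c_1\kb$, where $c_1\in(0,1]$ is a sufficiently small constant depending on $\cP$.
\end{assumption}

The upper bound holds automatically if $k/\kb\to0$, and the procedure then requires no knowledge of $K$. Put $e_n=(\log n)/n$ for $\mathcal S$ and $e_n=(k/n)^\kappa$ for $\mathcal F_{m,\kappa}$. Then $k^{1/2}e_n$ is bounded, and it tends to zero if $k/\kb\to0$.

\begin{proposition}\label{prop:mean}
Suppose that Assumptions~\ref{ass:model}--\ref{ass:k} hold, $P\in\cP$ and $\tht\in\Theta_P$. Let $a=\gamma(\cdot;\tht)/\gamma_0$. If $\rr=\rr_0$ or $\rr'=\rr_0$, there is a function $w$ with $C^{-1}\le w\le C$ such that
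\[
\sup_{\x}\Bigl|\E U_n(\x,\tht,\rr,\rr')-k^{1/2}\int_{\boldsymbol z\le\x}\{1-a(\boldsymbol z)\}w(\boldsymbol z)\,d\nu(\boldsymbol z)\Bigr|\le Ck^{1/2}e_n .
\]
\end{proposition}

Thus one correct candidate removes the bias, while an incorrect second candidate cannot hide an error in the tail index. The next result shows that searching over the candidates costs only a constant factor.

\begin{proposition}\label{prop:noise}
Under Assumptions~\ref{ass:model}--\ref{ass:k}, with suprema over $\R^p\times\Theta_P\times\cR^m\times\cR^m$,
\[
\E\sup_\iota|U_n(\iota)-\E U_n(\iota)|+\E\sup_\iota|U_n^*(\iota)|\le C .
\]
\end{proposition}

\section{Asymptotic theory}\label{sec:theory}

\subsection{Estimation and asymptotic size}

\begin{theorem}\label{thm:size}
Suppose that Assumptions~\ref{ass:model}--\ref{ass:k} hold.

\noindent(i) Uniformly over $\cP_0$, $|\widehat\tht-\tht_0|=O_p(k^{-1/2})$ and $\sup_{\tht\in\mathcal C_n}|\tht-\tht_0|=O_p(k^{-1/2})$.

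\noindent(ii) If $k/\kb\to0$, then $\liminf_n\inf_{P\in\cP_0}\Prob(\tht_0\in\mathcal C_n)\ge1-\alpha$. In particular, the test has asymptotic level $\alpha$ uniformly over $\cP_0$.
\end{theorem}

Taking $k=c_1\kb$ gives the rate $n^{-1/2}(\log n)^{2/\lo}$ for the series class and $n^{-\kappa/(2\kappa+1)}$ for the finite class. The uniformity includes exact Pareto tails and sequences approaching them.

\subsection{Asymptotic power}

Let $\Delta(P)=\inf_{\tht}\|\log\gamma_0-\ell_{\tht}\|_\infty$. For a fixed $K_1$, define
\[
\mathcal A(\delta)=\bigl\{P\in\cP:\ \Delta(P)\ge\delta,\ \ \inf_{\tht}\|\log\gamma_0-\ell_{\tht}\|_\varsigma\le K_1\Delta(P)\bigr\}.
\]
The second condition prevents departures from becoming increasingly narrow or oscillatory.

\begin{theorem}\label{thm:power}
Under Assumptions~\ref{ass:model}--\ref{ass:k}, if $k^{1/2}\delta_n\to\infty$, the rejection probability tends to one uniformly over $\mathcal A(\delta_n)$.
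\end{theorem}

Every fixed alternative in $\cP$ is covered for some $K_1$. So are the local alternatives
\begin{equation}\label{eq:local}
\gamma(\x;\tht_0)\exp\{\delta_ng(\x)\},
\end{equation}
where $\|g\|_\varsigma<\infty$ and $g$ is not in the span of the components of $\vv(\cdot;\tht_0)$. Indeed, by Assumption~\ref{ass:model}(iii), a best approximating $\tht$ is within $O(\delta_n)$ of $\tht_0$, and linearization then gives $\Delta(P)\asymp\delta_n$.

The test may be conservative. Exact size can be obtained at an arbitrarily slowly growing cost. Hold out $n'$ observations and compute $\check\Theta$, $\widehat\tht$ and a minimizer $\widehat\rr$ in \eqref{eq:D} from the others. Keeping $T$ unchanged, form $U_{n'}$ and $U^*_{n'}$ from the held-out observations. Reject if $\check\Theta$ is empty, or if the $p$-value of $\sup_{\x,\rr'}|U_{n'}(\x,\widehat\tht,\widehat\rr,\rr')|$, computed from the same supremum of $|U_{n'}^*|$, is at most $\alpha$.

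\begin{corollary}\label{cor:exact}
Suppose that Assumptions~\ref{ass:model}--\ref{ass:k} hold, $n'/n\to0$ and $kn'/n\to\infty$. The rejection probability of this test tends to $\alpha$ uniformly over $\cP_0$. It tends to one uniformly over $\mathcal A(\delta_n)$ if $(kn'/n)^{1/2}\delta_n\to\infty$.
\end{corollary}

\subsection{Minimax optimality}

\begin{theorem}\label{thm:lower}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:entropy}(i) hold. There is $c_2>0$ with the following property. For all large $n$, all $\tht_0\in\Theta$, $\|g\|_\varsigma\le1$ and $0<\delta\le c_2\kb^{-1/2}$, there are $P_0,P_1\in\cP$ with tail indices $\gamma(\cdot;\tht_0)$ and $\gamma(\cdot;\tht_0)e^{\delta g}$ whose Kullback--Leibler divergence satisfies
\[
n\,\mathrm{KL}(P_0,P_1)\le C\kb\delta^2 .
\]
\end{theorem}

We call $\epsilon_n$ the \emph{minimax rate} if two statements hold. First, some estimator of $\tht_0$ has error $O_p(\epsilon_n)$ uniformly over $\cP_0$, and none has error $o_p(\epsilon_n)$ uniformly. Second, if $\delta_n/\epsilon_n\to\infty$, some test of uniform asymptotic level $\alpha$ is uniformly consistent against the members of $\cP$ with tail index \eqref{eq:local}; if $\delta_n/\epsilon_n\to0$, every such test has worst-case asymptotic power at most $\alpha$. Combining the upper and lower bounds gives our main result.

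\begin{theorem}\label{thm:minimax}
Under Assumptions~\ref{ass:model} and~\ref{ass:entropy}, the minimax rates are as follows.
\begin{center}\upshape
\begin{tabular}{ll}
\toprule
Class & Minimax rate\\
\midrule
$\mathcal S$, with unknown exponent $\rho\in\cR$ & $n^{-1/2}(\log n)^{2/\lo}$\\
$\mathcal S$, with known exponent $\rho\equiv\lo$ & $n^{-1/2}(\log n)^{1/\lo}$\\
$\mathcal F_{m,\kappa}$, with unknown exponents and any fixed $m$ & $n^{-\kappa/(2\kappa+1)}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The rates do not depend on the dimension of the covariate. An unknown exponent function costs no more than an unknown constant exponent. The squaring of the logarithmic factor has a one-term precedent: joint estimation of $\rho$ raises the variance factor $(1+1/\rho)^2$ to its square \citep{feuerverger}. The last row shows that unknown exponents leave the Hall--Welsh rate of the remainder unchanged. It gives $n^{-1/2+\eta}$, for any $\eta>0$, for tails with expansions of every order.

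\subsection{Exponent functions of low smoothness}\label{sec:rough}

The entropy condition can be relaxed without changing the rate exponents. The following result covers H\"older balls of any positive order in any dimension.

\begin{theorem}\label{thm:rough}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:entropy}(i) hold and that $\log N(\varepsilon)\le C\varepsilon^{-A}$ for some $A\in(0,\infty)$. For every $\eta>0$, there is an estimator with error $O_p(n^\eta\kb^{-1/2})$ uniformly over $\cP_0$. There is also a test whose rejection probability tends to zero uniformly over $\cP_0$ and to one uniformly over $\mathcal A(n^\eta\kb^{-1/2})$.
\end{theorem}

\section{Threshold selection}\label{sec:threshold}

For the series class, the choice $k=n\exp\{-(\log\log n)^2\}$ is valid for every $K$ and every admissible $\cR$, and it gives the rate $n^{-1/2+o(1)}$. For the finite class, the admissible values of $k$ depend on $\kappa$. One might hope that a data-driven rule could lower the threshold when the tail is better behaved than assumed. \citet{carpentier} show that uniform validity restricts such adaptation. We show that the restriction persists when validity is required only pointwise.

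Fix $\tht_0$ and a bounded measurable function $g$. For $\kappa\in(0,\infty]$, let $\mathcal N_\kappa$ contain the distributions with index $\gamma(\cdot;\tht_0)$ such that
\[
S(t\mid\x)=c(\x)e^{-t}\{1+O(e^{-\kappa't})\}\quad\text{uniformly in $\x$, for every }\kappa'<\kappa,
\]
with $c$ bounded away from zero and infinity. Let $\mathcal N_*$ be the subset that is exactly Pareto above some fixed level. Write $P^\delta$ for the law of $(Y^{\exp\{\delta g(\X)\}},\X)$ under $P$; its tail index is $\gamma(\cdot;\tht_0)e^{\delta g}$. Put $r(\kappa)=\kappa/(2\kappa+1)$ and $r(\infty)=1/2$.

\begin{theorem}\label{thm:threshold}
Let $0<\delta_n\le n^{-r(\kappa)+o(1)}$. If tests $\phi_n$ satisfy $\limsup_n\E_P\phi_n\le\alpha$ for each fixed $P\in\mathcal N_\kappa$, then
\[
\inf_{P\in\mathcal N_*}\ \liminf_{n\to\infty}\E_{P^{\delta_n}}\phi_n\le\alpha .
\]
\end{theorem}

The theorem applies to every test, whatever its threshold rule. The conditional Hall class with unrestricted exponents contains $\mathcal N_\kappa$ for every $\kappa>0$. A test valid throughout that class therefore cannot guarantee power at any polynomial rate, even near tails that are eventually exactly Pareto. The case $\kappa=\infty$ shows that asymptotic expansions of every order do not suffice for testing at the rate $n^{-1/2+o(1)}$. The logarithmic rates in Theorem~\ref{thm:minimax} use the fact that the series converges to the tail.

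\section{Conclusion}\label{sec:conclusion}

Orthogonalization against two candidate sets of exponents removes the Pareto approximation bias to all orders. For tails given by convergent power series, the tail index can then be estimated and tested at the parametric rate up to a logarithmic factor, whose exact order we have determined.

The results are asymptotic. We have not optimized constants or studied finite-sample performance, and the logarithmic factors may be substantial at practical sample sizes. Computing \eqref{eq:D} is a finite-dimensional problem when $\cR$ is parametric, but may be demanding for larger classes. The theory also needs a positive lower bound on the exponents, which excludes logarithmic corrections such as those of the log-gamma distribution.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:screen}}

The sets $\{|\X-\x|\le r_n,\ \log Y>t\}$, with $t\ge-\infty$, form a Vapnik--Chervonenkis class. Their empirical probabilities therefore have uniform error $O_p(n^{-1/2})$. Every ball of radius $r_n$ centered in $\cX$ has probability at least $n^{-o(1)}$. Hence, with probability tending to one, each such ball contains an observation, and its empirical survival function of $\log Y$ is uniformly within $n^{-1/3}$ of the true one.

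In both classes, $S(t\mid\x)=c(\x)e^{-t}\{1+O(e^{-t/C})\}$. For $t\asymp\log n$, the true survival function in the ball about $\x$ is thus $\bar c_{\x}e^{-t/\gamma_0(\x)}\{1+O(\zeta_n)\}$. Here $\bar c_{\x}$ is the average of $c$ over the ball, and $\zeta_n=r_n^\varsigma\log n+n^{-1/C}$. By monotonicity,
\[
\widehat Q_{\x}(\varepsilon)=\gamma_0(\x)\log(\bar c_{\x}/\varepsilon)+O(\zeta_n+n^{-1/12}),\qquad \varepsilon\in\{n^{-1/4},n^{-1/4}/e\}.
\]
It follows that $\|\check\gamma-\gamma_0\|_\infty=o(1/\log n)$. The supremum of $|\ell_{\tht}-\log\gamma_0|$ over $\cX$ exceeds its maximum over the sample by at most $Cr_n^\varsigma=o(1/\log n)$. Both claims follow. \qed

\subsection{Proof of Proposition~\ref{prop:weights}}

Write $s=\sigma+iy$ and omit the subscript $\Lambda$. We use
\begin{equation}\label{eq:modulus}
\operatorname{Re}\sqrt s\ge(|s|/2)^{1/2},\qquad
\Bigl|\frac{\lambda+1-s}{\lambda+s}\Bigr|^2=1-\frac{(2\sigma-1)(2\lambda+1)}{|\lambda+s|^2}.
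\end{equation}

(i) The function $\Psi$ is analytic for $\sigma>0$, and it decays faster than every power of $|y|$ on each closed vertical strip in that half-plane. Thus $\psi$ is smooth and does not depend on $\sigma$. It is real by conjugate symmetry.

For $\sigma\ge1$, \eqref{eq:modulus} gives $|B(s)|\le e^{\sigma\tau}$, and $|1-s|\le|s|$. For $t\le-\tau$, it follows that $|\psi(t)|\le\int\exp\{1-(|s|/2)^{1/2}\}dy$. This bound tends to zero as $\sigma\to\infty$.

For every $\sigma>0$, both $\psi$ and $\psi'$ are $O(e^{\sigma t})$. Hence $e^{-st}\psi'(t)$ is integrable for $s>0$, and Fourier inversion gives the first identity. On $\sigma=1/2$ we have $|B(s)|=1$ and $|1-s|=|s|$. Parseval's identity then gives the second identity, with $v_0=(2\pi)^{-1}\int|\exp\{1-(1/2+iy)^{1/2}\}|^2dy$.

(ii) Let $1/4\le\sigma\le1$, and let $\beta_\lambda(s)$ be the factor of $B(s)$ indexed by $\lambda$. By \eqref{eq:modulus} and $\log(1+z)\le z$,
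\[
2\log|\beta_\lambda(s)|\le\Bigl|2\log(1+1/\lambda)-\frac{2\lambda+1}{|\lambda+s|^2}\Bigr|
\le C\min\bigl(\lambda^{-1},\ \lambda^{-2}+|s|^2\lambda^{-3}\bigr).
\]
The last step uses $|\lambda+s|^2=\lambda^2+2\sigma\lambda+|s|^2$ and $\lambda\ge\lo$. Sum the first bound over $\lambda\le|s|$ and the second over $\lambda>|s|$. Since $\Lambda$ is a union of $q$ arithmetic progressions, the two sums are at most $C\log(2+|s|)$ and $C$. Thus $|B(s)|\le(2+|s|)^C$ for every $M$.

Direct differentiation gives
\[
\partial_\lambda\log\beta_\lambda(s)=\frac{(2s-1)s(s-1)}{\lambda(\lambda+1)(\lambda+1-s)(\lambda+s)},
\]
whose modulus is at most $C|s|^3\lambda^{-4}$ in the strip. Therefore
\[
|\partial_{r_i}B(s)|\le C|s|^3|B(s)|\sum_{j\ge1}j\,(j\lo)^{-4}\le C(2+|s|)^C .
\]
Insert these bounds in \eqref{eq:psi} and in its derivatives, first with $\sigma=1/4$ and then with $\sigma=1$. \qed

\subsection{Proof of Proposition~\ref{prop:mean}}

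Fix a covariate value and suppress it from the notation. The multiset $\Lambda=\Lambda_{\rr,\rr'}$ contains the true exponents $\lambda_j$, $j\le mM$. These are $j\rho$ in the series class and $\rho_j$ in the finite class. Thus
\[
S(t)=ce^{-t}\Bigl\{1+\sum_{j\le mM}b_je^{-\lambda_jt}+R(t)\Bigr\},
\]
where, in the series class, $R$ is the sum of the terms with $j>M$.

In the series class,
\begin{equation}\label{eq:tau}
\tau=\tau(\Lambda)\le4\sum_{j\le M}(j\lo)^{-1}\le(4/\lo)(1+\log M),
\end{equation}
so $T-\tau\ge\log(\kb/k)-C$. In the finite class, $\tau\le C$ and $T\to\infty$. In either case, a sufficiently small $c_1$ ensures that $T-\tau\ge t_0$, for a constant $t_0$ chosen below. We also have $|1-a|\le C/\log n$, $T\le\log n$ and $\tau\le C\log\log n$.

Let $W=\log Y/\gamma(\X;\tht)$. Its conditional survival function is $S(at)$. By Fubini's theorem and Proposition~\ref{prop:weights}(i), with $s_j=a(1+\lambda_j)$,
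\begin{equation}\label{eq:mu}
\begin{aligned}
\mu:=e^T\E\{\psi(W-T)\mid\X\}&=e^T\int_{T-\tau}^\infty\psi'(t-T)S(at)\,dt\\
&=ce^{(1-a)T}\Bigl\{\Psi(a)+\sum_jb_je^{-a\lambda_jT}\Psi(s_j)\Bigr\}+\mathrm{Rem}.
\end{aligned}
\end{equation}
We bound the three terms in turn.

\emph{Leading term.} Near $s=1$, $|\partial_s\log\beta_\lambda(s)|\le C/\lambda$, and $\sum_\Lambda\lambda^{-1}\le C\tau$. Since $B(1)=1$, we obtain $\log B(a)=O(|1-a|\tau)=o(1)$. Hence $\Psi(a)=(1-a)\{1+o(1)\}$.

\emph{Correction terms.} For large $n$, $s_j\ge1$. Consider the ratios $|\lambda+1-s_j|/(\lambda+s_j)$, $\lambda\in\Lambda$. The ratio with $\lambda=\lambda_j$ is at most $|1-a|$. Every ratio is at most one, and those with $\lambda\ge s_j$ are at most $\lambda/(\lambda+1)$. Moreover,
\[
\prod_{\lambda\in\Lambda}\frac{\lambda}{\lambda+1}=e^{-\tau/2},\qquad
\prod_{\lambda\in\Lambda,\ \lambda<s_j}(1+1/\lambda)\le Cs_j^C .
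\]
The product of the ratios is therefore at most $C|1-a|s_j^Ce^{-\tau/2}$, which gives $|B(s_j)|\le C|1-a|s_j^Ce^{(s_j-1)\tau}$. The factor $e^{-\sqrt{s_j}}$ in $\Psi$ absorbs the powers of $s_j$. Since $s_j-1=a\lambda_j+(a-1)$,
\begin{equation}\label{eq:corr}
\sum_j|b_j|e^{-a\lambda_jT}|\Psi(s_j)|\le C|1-a|\sum_j|b_j|e^{-a\lambda_j(T-\tau)} .
\end{equation}
The constant does not depend on $t_0$. By the bounds on $b_j$, we can choose $t_0$ so that the right side is at most $|1-a|/2$ and $\lo(t_0/2-K)\ge1$.

\emph{Remainder.} For $t\ge T-\tau$, we have $|R(at)|\le\sum_{j>M}e^{-j}\le1/n$ in the series class, and $|R(at)|\le Ce^{-\kappa T}$ in the finite class. By Proposition~\ref{prop:weights}(ii),
\[
e^T\int_{T-\tau}^\infty|\psi'(t-T)|e^{-at}dt\le C\int_{-\tau}^\infty\omega(u)e^{-au}du\le C(1+\tau).
\]
Hence $|\mathrm{Rem}|\le Ce_n$.

Equation~\eqref{eq:mu} now reads $\mu=(1-a)w+O(e_n)$ with $C^{-1}\le w\le C$. The result follows because $\E U_n(\iota)=k^{1/2}\int_{\boldsymbol z\le\x}\mu\,d\nu$. \qed

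\subsection{Proof of Proposition~\ref{prop:noise}}

Put $V=\log Y/\gamma_0(\X)$ and $\widetilde\omega(t)=\min(e^{t/3},e^{2t/3})$. If $|\log a|\le2/\log n$, then $V/a-T=(V-T)/a+O(1)$. Consequently,
\[
(1+|V-T|)\,\omega(V/a-T)\le C\widetilde\omega(V-T),\qquad |V|\le(1+|V-T|)\log n .
\]
Define $F=Ce^{T/2}\widetilde\omega(V-T)$. Proposition~\ref{prop:weights}(ii) and the mean value theorem, applied to $\log a$ and to the exponents, give $|f_\iota|\le F$ and
\begin{equation}\label{eq:lip}
|f_{\iota_1}-f_{\iota_2}|\le F\bigl[\,|\ind\{\X\le\x_1\}-\ind\{\X\le\x_2\}|+d_0(\iota_1,\iota_2)\bigr],
\end{equation}
where $d_0(\iota_1,\iota_2)=|\tht_1-\tht_2|\log n+\|\rr_1-\rr_2\|_\infty+\|\rr_1'-\rr_2'\|_\infty$.

For every real $t$, $\Prob(V>t\mid\X)\le Ce^{-t}$. Integration by parts therefore gives
\[
\E\{\widetilde\omega(V-T)^r\mid\X\}\le Ce^{-T}\int\widetilde\omega(u)^re^{-u}du,
\]
and the integral is finite for $r=2$ and $r=5/2$. Using also $\E e^{2V/3}\le C$, we obtain
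\begin{equation}\label{eq:moments}
\E(F^2\mid\X)\le C,\qquad \E F^{5/2}\le C(n/k)^{1/4},\qquad \E F\le Ce^{-T/6}.
\end{equation}

The orthant indicators have $L_2(\nu)$ bracketing numbers at most $(C/\varepsilon)^{2p}$. By Assumption~\ref{ass:model}(iii), $\Theta_P$ has diameter at most $C/\log n$. By \eqref{eq:lip} and \eqref{eq:moments}, the $L_2(P)$ bracketing entropy of $\{f_\iota\}$ at scale $\varepsilon$ is thus at most
\[
H(\varepsilon)=C\{1+\log_+(1/\varepsilon)+\log N(\varepsilon/C)\}.
\]
A bound of the same form holds for the differences $f_{\iota_1}-f_{\iota_2}$. It also holds after multiplication by $\xi$, with envelope $|\xi|F$.

We use Lemma~19.34 of \citet{vdv}. For a class with envelope $F$, bracketing entropy at most $H\ge1$ and $L_2(P)$ norms below $\delta$, it bounds the expected supremum of the empirical process by an absolute constant times
\begin{equation}\label{eq:maximal}
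\int_0^\delta H(\varepsilon)^{1/2}d\varepsilon+n^{1/2}\,\E\bigl[F\ind\{F>n^{1/2}\delta H(\delta)^{-1/2}\}\bigr].
\end{equation}
By \eqref{eq:moments}, the second term is at most $Ck^{-1/4}\delta^{-3/2}H(\delta)^{3/4}$. Taking $\delta$ to be a large constant proves the proposition. \qed

We record one further consequence. Let $d$ be the sum of $d_0$ and the $L_2(\nu)$ distance between the orthant indicators. Apply \eqref{eq:maximal} to the differences, and let $n\to\infty$ and then $\delta\to0$. This shows that $U_n-\E U_n$ and $U_n^*$ are asymptotically equicontinuous with respect to $d$, uniformly over $\cP$.

\subsection{Proofs of Theorems~\ref{thm:size} and~\ref{thm:power} and Corollary~\ref{cor:exact}}

\emph{A lower bound on the mean.} Let $\tht_0$ satisfy $\|\log\gamma_0-\ell_{\tht_0}\|_\varsigma\le2K_1\Delta(P)$. Such a point exists on $\mathcal A(\delta_n)$, and under $H_0$ it is the true parameter. For $\tht\in\Theta_P$, put $h=\log\gamma_0-\ell_{\tht}$ and $\Delta'=\Delta(P)+|\tht-\tht_0|$. Assumption~\ref{ass:model} gives
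\[
\|h\|_\varsigma\le C\Delta',\qquad
\|h\|_\infty\ge\max\{\Delta(P),\ c_0|\tht-\tht_0|-2K_1\Delta(P)\}\ge\Delta'/C .
\]
Suppose that $\Delta'>0$. On a half-open cube of side $1/C$ centered at a maximizer of $|h|$, the function $1-a=1-e^{-h}$ has constant sign and modulus at least $\Delta'/C$. The cube has $\nu$-measure at least $1/C$, and its indicator is a signed sum of $2^p$ orthant indicators. Proposition~\ref{prop:mean} with $\rr'=\rr_0$ gives, for every $\rr$,
\begin{equation}\label{eq:drift}
\sup_{\x}|\E U_n(\x,\tht,\rr,\rr_0)|\ge C^{-1}k^{1/2}\{\Delta(P)+|\tht-\tht_0|\}-C .
\end{equation}
By Proposition~\ref{prop:noise}, uniformly over $\tht\in\Theta_P$,
\begin{equation}\label{eq:Dlow}
D_n(\tht)\ge C^{-1}k^{1/2}\{\Delta(P)+|\tht-\tht_0|\}-O_p(1).
\end{equation}
We now work on the event of Lemma~\ref{lem:screen}. By Markov's inequality and Proposition~\ref{prop:noise}, every $\tht\in\mathcal C_n$ satisfies $D_n(\tht)\le\E^*D_n^*/\alpha=O_p(1)$.

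\emph{Proof of Theorem~\ref{thm:power}.} If $k^{1/2}\Delta(P)\to\infty$, the last bound is incompatible with \eqref{eq:Dlow}. Hence $\mathcal C_n$ is empty with probability tending to one. \qed

\emph{Proof of Theorem~\ref{thm:size}.} Under $H_0$, take $\rr=\rr_0$ in \eqref{eq:D}. Proposition~\ref{prop:mean} with $a=1$ gives
\begin{equation}\label{eq:Dup}
D_n(\tht_0)\le Z_n+Ck^{1/2}e_n,\qquad Z_n=\sup_{\x,\rr,\rr'}|(U_n-\E U_n)(\x,\tht_0,\rr,\rr')| .
\end{equation}
Thus $D_n(\widehat\tht)\le D_n(\tht_0)=O_p(1)$, and \eqref{eq:Dlow} proves (i).

For (ii), take any sequence of distributions in $\cP_0$. It suffices to prove the bound along a further subsequence of each subsequence. Fix the parameter at its true value. The remaining index set is totally bounded under $d$. The functions $\E(f_{\iota_1}f_{\iota_2})$ are uniformly bounded and Lipschitz, so they converge along a subsequence to some $\Gamma$.

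By \eqref{eq:moments}, $\E f_\iota\to0$ and $\E[F^2\ind\{F>\varepsilon n^{1/2}\}]\le C\varepsilon^{-1/2}k^{-1/4}\to0$. The Lindeberg theorem and equicontinuity show that $U_n-\E U_n$ converges weakly to a tight centered Gaussian process $G$ with covariance $\Gamma$.

Given the data, $U_n^*$ is Gaussian with covariance $n^{-1}\sum_i(f_{\iota_1}f_{\iota_2})(Y_i,\X_i)$. This converges in probability to $\Gamma$, by the same Lindeberg condition. Equicontinuity then gives conditional weak convergence of $U_n^*$ to $G$, in probability. By (i) and Assumption~\ref{ass:k}, $|\widehat\tht-\tht_0|\log n=o_p(1)$, so the true parameter may be replaced by $\widehat\tht$. Hence $Z_n$ and, conditionally, $D_n^*$ both converge in distribution to $\|G\|_\infty$.

Take $\x$ so large that $\X\le\x$ surely. For any $\rr$ and $\rr'$,
\[
\E f_\iota^2=\E\int(\psi^2)'(u)\,e^TS(T+u\mid\X)\,du=v_0\,\E c(\X)+o(1),
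\]
by dominated convergence and Proposition~\ref{prop:weights}. Thus $G$ is nondegenerate. The distribution function of the supremum of a bounded Gaussian process is continuous except possibly at the left endpoint of its support \citep{tsirelson}. For the norm of a tight centered process that endpoint is zero, and nondegeneracy excludes an atom there. The distribution function of $\|G\|_\infty$ is therefore continuous.

Since $k^{1/2}e_n\to0$, \eqref{eq:Dup} now bounds $\Prob^*\{D_n^*\ge D_n(\tht_0)\}$ from below by a variable that converges in distribution to the uniform law on $(0,1)$. This proves (ii). \qed

\emph{Proof of Corollary~\ref{cor:exact}.} Under $H_0$, the minimized criterion from the first subsample is $O_p(1)$. Proposition~\ref{prop:noise} then gives $n^{1/2}\sup_{\x,\rr'}|\int f_{(\x,\widehat\tht,\widehat\rr,\rr')}dP|=O_p(1)$. The conditional mean of the held-out process is therefore uniformly $O_p\{(n'/n)^{1/2}\}=o_p(1)$. In addition, $|\widehat\tht-\tht_0|\log n=o_p(1)$.

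By independence, it suffices to consider deterministic sequences in place of $(\widehat\tht,\widehat\rr)$ along which these two quantities tend to zero. Since $\cR^m$ is compact, we may assume that the exponent sequence converges to some $\rr_\infty$. The preceding Gaussian approximation holds with $n'$ and $kn'/n$ in place of $n$ and $k$. The statistic and its bootstrap version thus have the same continuous limit law, that of $\sup_{\x,\rr'}|G(\x,\rr_\infty,\rr')|$. This gives the size. The power follows from \eqref{eq:drift}, multiplied by $(n'/n)^{1/2}$, and from Proposition~\ref{prop:noise} for the held-out sample. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:minimax}}

We specify conditional hazard rates $h_0$ and $h_1$ for $W=\log Y/\gamma(\X;\tht_0)$ on $[0,\infty)$. Fix $\x$, and put $a=e^{-\delta g(\x)}$ and $\varepsilon=a-1=O(\delta)$. All quantities below are measurable in $\x$, and all bounds are uniform in $\x$. In both constructions the hazards lie in $[1/2,2]$, and the null survival function satisfies $S_0(t)\le2e^{-t}$. The conditional divergence is then
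\begin{equation}\label{eq:KL}
\int_0^\infty S_0\{h_0\log(h_0/h_1)-h_0+h_1\}\,dt\le C\int_0^\infty(h_1-h_0)^2e^{-t}dt .
\end{equation}

\emph{Series class.} Let $J=\lfloor c_3\log n\rfloor$, with $c_3>0$ chosen below, and let $\rho_1=\lo\{1+1/(4J)\}$. Define
\[
\Lambda_0=\{j\lo:j\le J\},\qquad \Lambda_1=\{ja\rho_1:j\le J\},\qquad\Lambda=\Lambda_0\cup\Lambda_1 .
\]
For large $n$, $a\rho_1/\lo-1$ lies between $1/(8J)$ and $1/(2J)$. The two elements with the same index $j$ therefore differ by at least $\lo/(8J)$. Elements with indices $i\ne j$ differ by at least $\lo|i-j|/2$.

The rational function
\[
\frac{e^{-\tau(\Lambda)/2}}{s}\prod_{\lambda\in\Lambda}\frac{\lambda+1-s}{\lambda+s}
\]
vanishes at infinity and has simple poles, with residue one at zero. It is thus the Laplace transform of a function $\mathcal L(t)=1+\sum_{\lambda\in\Lambda}p_\lambda e^{-\lambda t}$ on $[0,\infty)$. Parseval's identity on $\operatorname{Re}s=1/2$ gives
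\begin{equation}\label{eq:Lnorm}
\int_0^\infty\mathcal L(t)^2e^{-t}dt=e^{-\tau(\Lambda)}\le CJ^{-4/\lo}.
\end{equation}
The inequality holds because $\tau(\Lambda)\ge2\sum_\Lambda\lambda^{-1}-C\ge(4/\lo)(1-1/J)\log J-C$. If $\lambda$ has index $j$, the residue formula and the spacing bounds give
\[
|p_\lambda|\le\frac{\prod_{\lambda'\in\Lambda}(\lambda'+1+\lambda)}{\lambda\prod_{\lambda'\ne\lambda}|\lambda'-\lambda|}
\le\frac{(CJ)^{2J+1}}{\{(j-1)!\,(J-j)!\}^2}\le e^{CJ},
\]
where we used $(j-1)!(J-j)!\ge2^{1-J}(J-1)!$. Since $|\varepsilon|\le n^{-1/2+o(1)}$, we can choose $c_3$ so that $|\varepsilon|\sum_\Lambda|p_\lambda|\le n^{-1/4}$.

Now set
\[
h_0(t)=1-\varepsilon\sum_{\lambda\in\Lambda_0}p_\lambda e^{-\lambda t},\qquad
h_1(t)=a+\varepsilon\sum_{\lambda\in\Lambda_1}p_\lambda e^{-\lambda t}.
\]
Integration shows that the two survival functions are
\[
\{1+o(1)\}e^{-t}G_0(e^{-\lo t})\qquad\text{and}\qquad\{1+o(1)\}e^{-at}G_1(e^{-\rho_1at}),
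\]
where the factors in braces do not depend on $t$. Each $G_i$ is the exponential of a polynomial with zero constant term whose coefficients have absolute sum $o(1)$. Its Taylor coefficients are therefore at most one in modulus. Both distributions belong to $\mathcal S$, with constant exponents $\lo$ and $\rho_1$, and they have the required tail indices. Since $h_1-h_0=\varepsilon\mathcal L$, \eqref{eq:KL} and \eqref{eq:Lnorm} give
\[
\mathrm{KL}(P_0,P_1)\le C\delta^2(\log n)^{-4/\lo}=C\delta^2\kb/n .
\]

\emph{Finite class.} We use a two-point construction of the type in \citet{hallwelsh}. Let $t_n=\log(n/\kb)$, so that $e^{\kappa t_n}=\kb^{1/2}$. Take $h_1=a$ everywhere. Take $h_0=a$ on $[0,t_n]$ and $h_0=1$ afterwards. Then $P_1$ is exactly Pareto, and
\[
S_0(t)=e^{-\varepsilon t_n}e^{-t}\exp\{\varepsilon(t_n-t)_+\}.
\]
The last factor differs from one by at most $C\delta e^{\kappa(t_n-t)}\le Cc_2e^{-\kappa t}$. For small $c_2$, both distributions belong to $\mathcal F_{m,\kappa}$, with all $b_j=0$. By \eqref{eq:KL}, $\mathrm{KL}(P_0,P_1)\le C\delta^2e^{-t_n}=C\delta^2\kb/n$. This proves Theorem~\ref{thm:lower}. \qed

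\emph{Proof of Theorem~\ref{thm:minimax}.} Consider the first and third rows. For estimation, apply Theorem~\ref{thm:size}(i) with $k=c_1\kb$. For testing, choose $k=o(\kb)$ satisfying Assumption~\ref{ass:k} and $k^{1/2}\delta_n\to\infty$, and apply Theorems~\ref{thm:size}(ii) and~\ref{thm:power}.

If $\kb^{1/2}\delta_n\to0$, Theorem~\ref{thm:lower} and Pinsker's inequality show that the total variation distance between the two sampling laws tends to zero. This is the testing lower bound. For estimation, take $\delta g=\ell_{\tht_1}-\ell_{\tht_0}$, where $|\tht_1-\tht_0|$ is a small constant multiple of $\kb^{-1/2}$. The total variation distance is then at most $1/2$. Under one of the two laws, any estimator has error at least $|\tht_1-\tht_0|/2$ with probability at least $1/4$.

For the second row, use $\Lambda=\{j\lo:j\le M\}$ in \eqref{eq:process} and omit the optimization over exponents. The bound \eqref{eq:tau} is halved, so the upper bounds hold with $\kb=n(\log n)^{-2/\lo}$. In the lower bound, take $\Lambda_1$ empty. Then $P_1$ is exactly Pareto, and the bound in \eqref{eq:Lnorm} becomes $CJ^{-2/\lo}$. \qed

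\subsection{Proof of Theorem~\ref{thm:rough}}

Fix an integer $L\ge\max(2A,A/\eta)$. Put $k=\kb(\log n)^{-4L/\lo}$ and $\varepsilon=k^{-1/(2L)}$. In the construction, replace $\cR$ by an $\varepsilon$-net with at most $\exp(C\varepsilon^{-A})$ elements, and repeat every element of $\Lambda_{\rr,\rr'}$ exactly $L$ times. Proposition~\ref{prop:weights} applies with $q=2mL$. The bound \eqref{eq:tau} is multiplied by $L$, and our choice of $k$ gives $T-\tau\to\infty$.

Let one candidate be a net point within $\varepsilon$ of $\rr_0$. For each true exponent $\lambda_j$, the multiset contains $L$ copies of a number $\lambda$ with $|\lambda-\lambda_j|\le C\varepsilon\lambda_j$. In the proof of Proposition~\ref{prop:mean}, the corresponding $L$ ratios have product at most
\[
C(|1-a|+\varepsilon)^L\le C(|1-a|+k^{-1/2}).
\]
Thus \eqref{eq:corr} holds with $|1-a|+k^{-1/2}$ in place of $|1-a|$. Proposition~\ref{prop:mean} then holds with $e_n+k^{-1/2}$ in place of $e_n$.

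In \eqref{eq:maximal}, the entropy at scale $z$ is now at most $C\{\log_+(1/z)+k^{A/(2L)}\}$. Since $L\ge2A$, the centered process is uniformly $O_p(k^{A/(4L)})$. Consequently, $D_n(\tht_0)=O_p(k^{A/(4L)})$ under $H_0$, and \eqref{eq:Dlow} holds with this order in place of $O_p(1)$. Hence $\widehat\tht$ has error $O_p(k^{-1/2+A/(4L)})$, which is $O_p(n^\eta\kb^{-1/2})$. The test that rejects when $\check\Theta$ is empty or $D_n(\widehat\tht)>k^{A/(2L)}$ has the stated properties. \qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

Suppose that the infimum exceeds some $\alpha'>\alpha$. We construct one distribution in $\mathcal N_\kappa$ at which the level fails.

Let $E$ be standard exponential and independent of $\X$. For a function $w$ bounded away from zero and infinity, let $P_w$ be the law of $(Y,\X)$ when
\[
\log Y=\gamma(\X;\tht_0)\int_0^Ew(t,\X)\,dt .
\]
Then $P_w^\delta=P_{we^{\delta g}}$. If $w=1$ for all large $t$, then $P_w\in\mathcal N_*$.

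Take positive $\kappa_i$ increasing strictly to $\kappa$, and start from $w_0=1$, $T_0=0$ and $n_0=1$. At stage $i$, for $n_i>n_{i-1}$ to be chosen, write $\delta=\delta_{n_i}$ and set
\[
T_i=T_{i-1}+i+\log_+(n_i\delta^2),\qquad w_i=w_{i-1}\exp\bigl[\delta g\,\ind\{t\le T_i\}\bigr].
\]
Given $\X$, the laws of $\log Y$ under $P_{w_i}$ and $P_{w_{i-1}}^\delta$ agree below the point corresponding to $E=T_i$. Above it, both have mass $e^{-T_i}$ and are exponential, with means in the ratio $e^{\delta g}$. Hence
\begin{equation}\label{eq:stage}
\mathrm{KL}(P_{w_i},P^\delta_{w_{i-1}})\le C\delta^2e^{-T_i}\le Ce^{-i}/n_i .
\end{equation}
Choose $n_i$ so large that
\[
\E_{P^\delta_{w_{i-1}}}\phi_{n_i}\ge\alpha',\qquad
\delta e^{\kappa_iT_i}\le2^{-i},\qquad
\mathrm{TV}(P_{w_i},P_{w_{i-1}})\le2^{-i}/n_{i-1}.
\]
The first requirement can be met because $P_{w_{i-1}}\in\mathcal N_*$. The second can be met because $\delta_n\to0$ and $n^{\kappa_i}\delta_n^{1+2\kappa_i}\to0$. The third follows from \eqref{eq:stage} and the continuity of dilations in $L_1$, applied to the conditional density of $\log Y$.

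The functions $w_i$ converge uniformly to some $w$. Thus $P_{w_i}\to P_w$ weakly and, being a Cauchy sequence, in total variation. For each $\kappa'<\kappa$,
\[
|\log w(t,\x)|\le\|g\|_\infty e^{-\kappa't}\sum_i\delta_{n_i}e^{\kappa'T_i}=O(e^{-\kappa't}).
\]
Therefore $\int_0^tw(u,\x)du=t+z(\x)+O(e^{-\kappa't})$ for a bounded function $z$. Inverting this relation gives $S(t\mid\x)=e^{z(\x)}e^{-t}\{1+O(e^{-\kappa't})\}$, so $P_w\in\mathcal N_\kappa$.

Finally, $n_i\mathrm{TV}(P_w,P_{w_i})\le2^{-i}$. Together with \eqref{eq:stage} and Pinsker's inequality, this gives $\E_{P_w}\phi_{n_i}\ge\alpha'-o(1)$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem[Allouche et~al.(2024)]{allouche}
Allouche, M., Girard, S. and Gobet, E. (2024). Estimation of extreme quantiles from heavy-tailed distributions with neural networks. \emph{Statistics and Computing} 34, 12.

\bibitem[Beirlant et~al.(2022)]{beirlant}
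Beirlant, J., Maribe, G., Naveau, P. and Verster, A. (2022). Bias reduced peaks over threshold tail estimation. \emph{REVSTAT} 20, 277--304.

\bibitem[Borwein et~al.(1994)]{bez}
Borwein, P., Erd\'elyi, T. and Zhang, J. (1994). M\"untz systems and orthogonal M\"untz--Legendre polynomials. \emph{Transactions of the American Mathematical Society} 342, 523--542.

\bibitem[Caeiro et~al.(2005)]{caeiro}
Caeiro, F., Gomes, M.~I. and Pestana, D. (2005). Direct reduction of bias of the classical Hill estimator. \emph{REVSTAT} 3, 113--136.

\bibitem[Carpentier and Kim(2014)]{carpentier}
Carpentier, A. and Kim, A.~K.~H. (2014). Adaptive confidence intervals for the tail coefficient in a wide second order class of Pareto models. \emph{Electronic Journal of Statistics} 8, 2066--2110.

\bibitem[Cs\"org\H{o} et~al.(1985)]{cdm}
Cs\"org\H{o}, S., Deheuvels, P. and Mason, D. (1985). Kernel estimates of the tail index of a distribution. \emph{Annals of Statistics} 13, 1050--1077.

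\bibitem[Cui and Tchetgen~Tchetgen(2024)]{cui}
Cui, Y. and Tchetgen Tchetgen, E.~J. (2024). Selective machine learning of doubly robust functionals. \emph{Biometrika} 111, 517--535.

\bibitem[de~Haan and Ferreira(2006)]{dehaan}
de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

\bibitem[Feuerverger and Hall(1999)]{feuerverger}
Feuerverger, A. and Hall, P. (1999). Estimating a tail exponent by modelling departure from a Pareto distribution. \emph{Annals of Statistics} 27, 760--781.

\bibitem[Goldenshluger and Lepski(2011)]{gl}
Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Annals of Statistics} 39, 1608--1632.

\bibitem[Golubev and Levit(1996)]{golubev}
Golubev, G.~K. and Levit, B.~Y. (1996). Asymptotically efficient estimation for analytic distributions. \emph{Mathematical Methods of Statistics} 5, 357--368.

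\bibitem[Gomes and Martins(2002)]{gomesmartins}
Gomes, M.~I. and Martins, M.~J. (2002). ``Asymptotically unbiased'' estimators of the tail index based on external estimation of the second order parameter. \emph{Extremes} 5, 5--31.

\bibitem[Hall and Welsh(1984)]{hallwelsh}
Hall, P. and Welsh, A.~H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Annals of Statistics} 12, 1079--1084.

\bibitem[Henriques-Rodrigues et~al.(2026)]{henriques}
Henriques-Rodrigues, L., Caeiro, F. and Gomes, M.~I. (2026). Nonlinear reduced-bias extreme value index estimators: a comparative study. arXiv:2610.34308.

\bibitem[Peng et~al.(2026)]{pls}
Peng, L., Li, S. and Song, X. (2026). Neyman orthogonalized specification tests for conditional tail index models. arXiv:2611.07219.

\bibitem[Stute(1997)]{stute}
Stute, W. (1997). Nonparametric model checks for regression. \emph{Annals of Statistics} 25, 613--641.

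\bibitem[Tsirel'son(1975)]{tsirelson}
Tsirel'son, V.~S. (1975). The density of the distribution of the maximum of a Gaussian process. \emph{Theory of Probability and Its Applications} 20, 847--856.

\bibitem[van~der Vaart(1998)]{vdv}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Wang and Tsai(2009)]{wangtsai}
Wang, H. and Tsai, C.-L. (2009). Tail index regression. \emph{Journal of the American Statistical Association} 104, 1233--1240.

\bibitem[Yang(2026)]{yang}
Yang, T.~T. (2026). Testing tail-index homogeneity via exceedance--covariate independence. arXiv:2610.21019.

\bibitem[Zhou(2026)]{zhou}
Zhou, Z. (2026). Selection-valid inference for the tail index under second-order bias without estimating the second-order parameter. arXiv:2612.08077.

\end{thebibliography}
\end{document}
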